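\documentclass[aps,prd,amsmath,amssymb,preprint,eqsecnum,nofootinbib]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber \\}

\begin{document}
\title{Solids from doped conformal field theories in 2+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been an open question whether a conformal field theory (CFT), doped with a conserved U(1) charge, can have a solid as its ground state. We construct parity-invariant CFTs in 2+1 dimensions which do. They are U(1) gauge theories with $N$ scalars of charge $q$ and one scalar of charge $k\le q$, at a fixed point which we locate in the $1/N$ expansion. At large $N$ the doped theory has no uniform ground state for any $k\le q$. For small $k/q$, every periodic ground state is a two-dimensional crystal, with a monopole condensate and an unbroken U(1) symmetry. We expand in $k/q$ about a saddle point whose local stability is proved at all wavevectors. This yields a triangular lattice with charge $1/k$ per unit cell, its equation of state, and the phonon velocities $c_T^2\simeq 0.145\,k/q$ and $c_L^2=1/2+c_T^2$. For $k=1$ and large $q$, the lightest operator of charge $\mathcal{Q}$ is fixed by the arrangement of $\mathcal{Q}$ points on a sphere with least logarithmic energy.
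\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Doping a conformal field theory in 2+1 dimensions (CFT3) produces a compressible state with no adjustable parameters. The density sets the only scale, and everything else is a property of the CFT3. Sachdev \cite{sachdev} used $S$ duality to identify three candidates for this state: a superfluid, a solid, and a Bose metal. Building on Ref.~\cite{fisherlee}, he described the solid as an Abrikosov lattice of the dual gauge theory, with a monopole operator as its order parameter. However, the solid was only put forward as a possibility. No CFT3 was shown to select it, and its energy and elastic constants were not computed.

The superfluid has since been placed on firm ground. Its effective theory predicts the dimensions of operators of large charge \cite{horw,mprs}, and the predictions have been confirmed at large $N$ for the topological charge of the $\mathbb{CP}^{N-1}$ model \cite{fuente} and of fermionic gauge theories \cite{dupuis}. Fermi surfaces have also been studied in doped CFTs \cite{dondi,dcm}.

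The solid has remained without an example. There are bottom-up holographic models \cite{bao,esposito}, but the authors of Ref.~\cite{esposito}, who developed the effective theory of conformal solids, left open whether CFTs admit such states. Hellerman {\em et al.\/} \cite{hkmw} observed that no relativistic CFT was known whose ground state is modulated on the scale of the interparticle spacing. Vortex arrays do appear at non-zero angular momentum \cite{rotating} or without parity \cite{cdm}, but they sit inside a superfluid. Most recently, Ref.~\cite{floppy} asked for doped CFTs which realize solids with slow transverse phonons. To our knowledge, none has been found.

Our construction starts from the fact that the Lagrange multiplier $\sigma$ of the doped $\mathbb{CP}^{N-1}$ model has a negative expectation value \cite{metlitski,dyer}. One extra charged scalar, coupled strongly enough to $\sigma$, will then condense in its lowest Landau level. We are not free to choose this coupling, because it must sit at a fixed point. The device of coupling one scalar to a large $N$ critical theory was analyzed by Komargodski and Popov \cite{kp}, who had no gauge field and were interested in thermal order. We will find that the gauge field moves the stable fixed point to three times the symmetric value of the coupling, and that this is enough.

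The theories are labeled by a ratio of gauge charges $0<r\le1$. We take $N\to\infty$ at fixed $r$, and obtain the following results.
\begin{enumerate}
\item For every $r$ there is a fixed point with a stable vacuum, and the doped theory has no uniform ground state.
\item For $r$ below some $r_0>0$, every periodic ground state is a solid. Stripes and supersolids are excluded.
\item At small $r$ the solid is triangular, and we compute its energy, shear modulus and phonon velocities. The transverse velocity can be made arbitrarily small.
\end{enumerate}
The first two results do not rely on an ansatz for the saddle point. The third is an expansion about a particular saddle point. We prove that this saddle is locally stable, but we assume, as do the large $N$ treatments of the superfluid, that no distant saddle lies lower.

Section~\ref{sec:cft} defines the CFT3s, and Section~\ref{sec:dope} dopes them and establishes the solid. Section~\ref{sec:lattice} determines its structure. The longer derivations are in the appendices. We work in Euclidean signature, with $\mu,\nu$ labeling spacetime directions and $\nabla$ the spatial gradient.

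\section{Conformal field theories}
\label{sec:cft}

\subsection{The $\mathbb{CP}^{N-1}$ model with an extra scalar}

Let $z_\alpha$, $\alpha=1\ldots N$, and $\psi$ be complex scalars with coprime charges $q$ and $k$ under a U(1) gauge field $a_\mu$, where $0<k\le q$. We define $A_\mu=qa_\mu$ and $r=k/q$, and take
\beq
\mathcal{L}=|(\partial_\mu-iA_\mu)z_\alpha|^2+|(\partial_\mu-irA_\mu)\psi|^2+\sigma\left(|z_\alpha|^2+g|\psi|^2\right)+\frac{h}{N^2}|\psi|^6 . \label{L}
\eeq
As usual, $\sigma$ is integrated along the imaginary direction and decouples a quartic interaction. The Maxwell term is irrelevant and has been omitted. The theory preserves parity and time reversal, and has a U($N$) flavor symmetry.

We will dope the charge $\mathcal{Q}$ of the topological current
\beq
J_\mu=\frac{i}{2\pi}\epsilon_{\mu\nu\lambda}\partial_\nu a_\lambda .
\eeq
Thus (\ref{L}) is already written in the $S$ dual frame. In the terminology of Ref.~\cite{sachdev}, insertions of $a_\mu$ flux are the electric operators, and they carry integer $\mathcal{Q}$. The monopole operator is $\psi\,\mathcal{M}_a^k$, with magnetic charge $2\pi k$, where $\mathcal{M}_a$ is the non-local dressing defined there.

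At $N=\infty$ the dimensions of $\psi$ and $\sigma$ are $1/2$ and $2$. There are three relevant parity-even singlets, $\sigma$, $|\psi|^2$ and $|\psi|^4$, and we tune their coefficients to criticality. The only marginal couplings are $g$ and $h$.

\subsection{Fixed points}

The flow of $g$ and $h$ begins at order $1/N$. With $\beta=d/d\ln\Lambda$, Appendix~\ref{app:beta} gives
\bea
\beta_g&=&\frac{16}{3\pi^2N}\,(g-3)\left(g^2+3g-4r^2\right), \label{bg}\\
\beta_h&=&\frac{64}{\pi^2N}\left\{(g^2-r^2)h-\frac{16}{3}\left[g^3(g-1)^3-16(g-r^2)^3\right]\right\}. \label{bh}
\eea
There are three independent checks. Both functions vanish at $r=g=1$, $h=0$, which is the SU($N+1$) symmetric $\mathbb{CP}^N$ model. The slope of $\beta_g$ at $r=g=0$ reproduces the dimension $2-48/(\pi^2N)$ of $\sigma$ in the $\mathbb{CP}^{N-1}$ model \cite{hlm,kaul}. And without the photon loop, the same calculation reproduces both beta functions of Ref.~\cite{kp}.

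The CFT3 of interest is the zero
\beq
g_\ast=3\quad,\quad h_\ast=\frac{128}{3}\,\frac{27-2(3-r^2)^3}{9-r^2}. \label{fp}
\eeq
The stability matrix is triangular, with eigenvalues $32(9-2r^2)/(3\pi^2N)$ and $64(9-r^2)/(\pi^2N)$. Both are positive, so the fixed point attracts both marginal couplings in the infrared. It is also non-degenerate, and so survives the higher orders in $1/N$. From $(3-r^2)^3\le9(3-r^2)$ we have $h_\ast\ge-128$, with equality as $r\to0$. We will see in (\ref{bound}) that this negative value is far too small to destabilize the vacuum.

The other positive zero of $\beta_g$ is the root $g_+$ of $g^2+3g=4r^2$. It obeys $g_+<2r$, and at $r=1$ it is the $\mathbb{CP}^N$ model. Every $g>g_+$ flows to $g_\ast$.

\section{Doped conformal field theories}
\label{sec:dope}

A density $\rho$ of $\mathcal{Q}$ is a mean value $\bar B=2\pi q\rho$ of $B=\nabla\times A$. The ground state energy density scales as $\rho^{3/2}$, which is convex, so fixing $\rho$ is equivalent to applying a chemical potential.

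We rescale $\psi\to\sqrt N\psi$. At large $N$ the fields $A$ and $\psi$ become classical, and the ground state minimizes a classical energy \cite{yaffe}. The momenta contribute positively, so the minimum is static; it carries no gauge charge and satisfies Gauss's law. The energy is $N\mathcal{E}$, where
\beq
\mathcal{E}[A,\psi]=\int d^2x\left[|(\nabla-irA)\psi|^2+h|\psi|^6\right]+\max_\sigma\left\{E_z[A,\sigma]+g\int d^2x\,\sigma|\psi|^2\right\}. \label{E}
\eeq
Here $E_z$ is the zero-point energy of one $z_\alpha$. In terms of $H=-(\nabla-iA)^2+\sigma$,
\beq
E_z=-\frac{1}{2\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\left[\mathrm{Tr}\,e^{-tH}-\int d^2x\,\frac{1-t\sigma}{4\pi t}\right]. \label{Ez}
\eeq
This is $\mathrm{Tr}\sqrt H$ with the critical subtractions, and it is strictly concave in $\sigma$. The maximum in (\ref{E}) is over real $\sigma$ with $H\ge0$. It is attained when
\beq
n+g|\psi|^2+|z_0|^2=0\quad,\quad n[A,\sigma](x)=\frac{1}{2\sqrt\pi}\int_0^\infty\frac{dt}{\sqrt t}\left[\langle x|e^{-tH}|x\rangle-\frac{1}{4\pi t}\right], \label{gap}
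\eeq
where $z_0$ is a possible condensate of the $z_\alpha$, which must obey $Hz_0=0$.

Let us first check that $\mathcal{E}$ is bounded below. The diamagnetic and Golden-Thompson inequalities \cite{simon} give $\mathrm{Tr}\,e^{-tH}\le\int d^2x\,e^{-t\sigma}/(4\pi t)$. Hence $E_z\ge-\int d^2x\,\sigma^{3/2}/(6\pi)$ for $\sigma\ge0$. The trial value $\sqrt\sigma=4\pi g|\psi|^2$ then shows that at the fixed point
\beq
\mathcal{E}\ge\int d^2x\left[|(\nabla-irA)\psi|^2+(144\pi^2+h_\ast)|\psi|^6\right]\ge0 \label{bound}
\eeq
for all configurations. In particular, the undoped vacuum is stable.

\subsection{Superfluid}
\label{sec:sf}

Consider a state in which all gauge-invariant flavor singlets are uniform. It must have $\psi=0$. Otherwise $\psi=|\psi|e^{i\theta}$ would have no zeros, and $\nabla\theta-rA$ would be a constant vector with curl $-r\bar B\neq0$.

For constant $B$ and $\sigma$, the sum over Landau levels gives the density of $E_z$ in terms of the Hurwitz zeta function:
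\beq
e(B,\sigma)=\frac{(2B)^{3/2}}{4\pi}\zeta(-\tfrac12,s)\quad,\quad n=\frac{\sqrt{2B}}{8\pi}\zeta(\tfrac12,s)\quad,\quad s=\frac12+\frac{\sigma}{2B}. \label{e}
\eeq
As $s$ increases from zero, $n$ decreases from $+\infty$. So $z_0=0$, and the gap equation has a unique solution $s_0$. Comparing the sum for $\zeta(\frac12,s)$ with its integral, by the trapezoid and midpoint rules for a convex function, we have
\beq
\frac{1}{2\sqrt s}-2\sqrt s<\zeta(\tfrac12,s)<\frac{1}{\sqrt s}-2\sqrt{s+\tfrac12}. \label{zb}
\eeq
The left side vanishes at $s=1/4$, and the right side is negative at $s=1/3$. Therefore the uniform state has $\sigma=\sigma_0$ with
\beq
-B/2<\sigma_0<-B/3 . \label{s0}
\eeq
This is the known saddle point of the $\mathbb{CP}^{N-1}$ model \cite{metlitski,dyer,fuente}, with $s_0=0.3027$ and energy density $Nc_0B^{3/2}$, $c_0=0.0210$. Its photon is gapless, so it is a superfluid of $\mathcal{Q}$.

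Now turn on a small $\psi$. Because $\sigma$ is stationary, the energy changes at leading order by
\beq
\delta\mathcal{E}=\int d^2x\left[|(\nabla-irA)\psi|^2+g\sigma|\psi|^2\right]. \label{quad}
\eeq
The lowest eigenvalue of this form is $rB+g\sigma_0$. At $g_+<2r$ it is positive, by (\ref{s0}). At $g_\ast=3$, however,
\beq
rB+3\sigma_0<(r-1)B\le0 .
\eeq
So the only uniform state of the CFT3 (\ref{fp}) is unstable. {\em For every $0<r\le1$, the doped theory has no uniform ground state.}

\subsection{Solid}
\label{sec:solid}

It remains to identify the non-uniform state. We call a state periodic if it is smooth and invariant, up to gauge and flavor transformations, under two independent translations. This class includes stripes, supersolids and solids.

We first show that $\psi$ condenses. The $\psi=0$ sector of (\ref{E}) is the $\mathbb{CP}^{N-1}$ model, which does not depend on $r$. That model is generally taken to have a uniform ground state, and if so, Section~\ref{sec:sf} already implies $\psi\neq0$ for all $r\le1$. For small $r$ we can dispense with this input. Appendix~\ref{app:cond} proves:
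\begin{quote}
If $A$ and $\sigma$ form a periodic solution of (\ref{gap}) with $\psi=0$ and $\bar B\neq0$, then $-\nabla^2+3\sigma$ has negative spectrum.
\end{quote}
There is then a real function $u$ of compact support with $\int d^2x\,(|\nabla u|^2+3\sigma u^2)<0$. Setting $\psi\propto u$ in (\ref{quad}) adds only $r^2\int d^2x\,A^2u^2$ to this integral. So each such solution is unstable once $r$ is small enough, and repeating $u$ on disjoint supports lowers the energy density.

Suppose that periodic ground states with $\psi=0$ existed for a sequence $r\to0$, at fixed $\bar B$. They would all minimize the same $r$-independent functional. The first of them would then be a ground state for the entire sequence, which contradicts its instability. Hence {\em there is an $r_0>0$ such that every periodic ground state with $r<r_0$ has $\psi\neq0$.}

A periodic state with $\psi\neq0$ is a solid. Let two of its translation symmetries span a parallelogram of area $\mathcal{A}$. Applying them around the parallelogram returns $\psi$ to itself, multiplied by $e^{ir\bar B\mathcal{A}}$. This phase must be unity, and so
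\beq
k\rho\,\mathcal{A}\in\mathbb{Z}. \label{cell}
\eeq
A continuous translation symmetry would allow $\mathcal{A}$ to vary continuously. Thus translations are broken to a discrete group in both directions. Moreover, the $\psi$ condensate Higgses the photon and confines flux into vortices, so the U(1) symmetry generated by $\mathcal{Q}$ is unbroken. The order parameter is the monopole operator, and (\ref{cell}) is the commensurability relation anticipated in Ref.~\cite{sachdev}.

\section{Structure of the solid}
\label{sec:lattice}

For small $r$ the vortices of $\psi$ have density $n_v=r\bar B/(2\pi)=k\rho$. Their spacing $d=n_v^{-1/2}$ is much larger than the magnetic length $\ell=\bar B^{-1/2}$ of the $z_\alpha$. We can therefore solve the $r=0$ problem first, and then insert dilute vortices.

\subsection{The condensate}

At $r=0$ we have $h_\ast=-128$, and a uniform $X=|\psi|^2$ is allowed. Its energy density, in units of $N$, is
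\beq
U(X)=\max_\sigma\left[e(B,\sigma)+3\sigma X\right]-128X^3 . \label{U}
\eeq
This function is strictly convex (Appendix~\ref{app:stab}), and $U'(0)=3\sigma_0<0$. Its unique minimum obeys $n=-3X$ and $\sigma=128X^2$, or
\beq
s-\frac12=\frac{2}{9\pi^2}\,\zeta(\tfrac12,s)^2 .
\eeq
Using $\zeta(\frac12,\frac12+\delta)=-0.60490-2.3883\,\delta+2.34\,\delta^2+\ldots$, we find $s=0.5088$. Then $X=\xi\sqrt B$ and $U=c_1B^{3/2}$, with
\beq
\xi=-\frac{\sqrt2}{24\pi}\zeta(\tfrac12,s)=0.01174\quad,\quad c_1=\frac{\sqrt2}{2\pi}\zeta(-\tfrac12,s)+256\,\xi^3=0.01351 . \label{nums}
\eeq
The energy is 36\% below that of the superfluid.

Appendix~\ref{app:stab} proves that this saddle point is stable to variations of $B$ and $X$ at every wavevector. For the rest of this section we assume that it is also the lowest saddle point at $r=0$.

\subsection{Vortex lattice}

The $z_\alpha$ are gapped, so on scales large compared to $\ell$ the fields $X$ and $\sigma$ follow the local value of $B$. Outside the vortex cores, (\ref{E}) reduces to the London energy
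\beq
\mathcal{E}=\int d^2x\left[c_1\bar B^{3/2}+\frac{3c_1}{8\sqrt{\bar B}}(B-\bar B)^2+X(\nabla\theta-rA)^2\right], \label{london}
\eeq
with $X=\xi\sqrt{\bar B}$. At a distance $R$ from a core, the omitted terms are smaller by $\ell^2/R^2$. They contribute a core energy of order $\sqrt{\bar B}$, which is the same for all isolated vortices of a given winding. Their effect on the energy differences between arrangements is of relative order $\ell^2/d^2\sim r$, up to logarithms. The $z_\alpha$ do not condense in an isolated core: a bound state of $H$ approaching zero would send $n$ to $+\infty$, in violation of (\ref{gap}).

Let the vortices have positions $x_j$ and windings $\nu_j$, and write $\nu(p)=\sum_j\nu_je^{-ip\cdot x_j}$. For $p\neq0$, the curl of $\nabla\theta-rA$ is $2\pi\nu(p)-rB(p)$. Minimizing (\ref{london}) over $B(p)$ leaves the vortex energy
\beq
\mathcal{E}_v=X\int_{p\neq0}\frac{d^2p}{(2\pi)^2}\frac{|2\pi\nu(p)|^2}{p^2+\lambda^{-2}}\quad,\quad\lambda^{-2}=\frac{8\xi}{3c_1}r^2\bar B , \label{Ev}
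\eeq
cut off at $p\sim1/\ell$. The three lengths are in the ratio $\ell:d:\lambda\sim1:r^{-1/2}:r^{-1}$. Each vortex costs $2\pi X\nu_j^2\ln(d/\ell)$, so all $\nu_j=1$ at small $r$. The vortices then repel with the potential $4\pi XK_0(|x|/\lambda)$, which is logarithmic on the scale $d$.

The optimal arrangement for this interaction has recently been determined. Among all periodic point configurations of a given density, the logarithmic energy with a neutralizing background is minimized by the triangular lattice, and by nothing else (Theorem 2.4 and Remark 2.5(a) of Ref.~\cite{ms}; the minimum value was obtained in Ref.~\cite{oai1}). The triangular lattice also minimizes the energy of every non-negative completely monotone function of $|x|^2$ \cite{oai2}, and this includes $K_0(|x|/\lambda)$ for every $\lambda$. These results are so far preprints, and rely in part on computer assistance. For the comparison among Bravais lattices, Montgomery's theorem \cite{montgomery} that the triangular lattice minimizes all Gaussian lattice sums is sufficient.

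So the solid is triangular, with one vortex per unit cell:
\beq
\mathcal{A}=\frac{1}{k\rho}.
\eeq
For $k=1$ this is a Wigner crystal of unit charges. For $k>1$ each cell holds the {\em fractional\/} charge $1/k$, and the condensate leaves a deconfined $\mathbb{Z}_k$ gauge field. This case goes beyond the solids with integer charge per cell in Ref.~\cite{sachdev}. Adding the energy $\pi X\ln(1/r)$ of each vortex, we obtain the equation of state
\beq
\varepsilon=N(2\pi q\rho)^{3/2}\left[c_1+\frac{\xi}{2}\,r\ln\frac1r+O(r)\right]. \label{eos}
\eeq

\subsection{Phonons}

The shear modulus $G$ follows from the standard treatment of a logarithmic lattice \cite{tkachenko}. For $\lambda\gg d$, the energy density from (\ref{Ev}) is $NX(2\pi n_v)^2\sum_{K\neq0}F(K^2)$. The sum is over reciprocal lattice vectors, and $F(t)=\chi(t)/t$, where $\chi$ is a smooth cutoff with $\chi(0)=1$.

An area-preserving shear with stretches $e^{\pm u}$ sends $t=K^2$ to $t\,(\cosh2u+\sinh2u\cos2\varphi)$, where $\varphi$ is the polar angle of $K$. By sixfold symmetry, $\cos2\varphi$ averages to zero and $\cos^22\varphi$ to $1/2$. So the sum changes by
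\beq
u^2\sum_{K\neq0}(t^2F')'=u^2\sum_K t\chi''=\frac{u^2}{4\pi n_v}\int_0^\infty dt\,t\chi''=\frac{u^2}{4\pi n_v}.
\eeq
The sum may be replaced by an integral because $\chi$ varies only on the scale $K\sim1/\ell$. Equating the change in energy density to $2Gu^2$, we find
\beq
G=\frac{\pi}{2}NXn_v=\frac{N\xi r}{4}\bar B^{3/2}.
\eeq

The photon and the $z_\alpha$ are gapped, so the phonons are the only gapless modes. Lorentz invariance fixes their inertia to be $\varepsilon+P=3\varepsilon/2$, where $P$ is the pressure. The bulk modulus is $\rho^2\partial_\rho^2\varepsilon=3\varepsilon/4$. At wavelengths longer than $\lambda$, and to leading order in $r$, the velocities are therefore
\beq
c_T^2=\frac{2G}{3\varepsilon}=\frac{\xi}{6c_1}\,r=0.145\,\frac kq\quad,\quad c_L^2=\frac12+c_T^2 . \label{ct}
\eeq
The second relation is the general one for a conformal solid \cite{esposito}. The first is a universal number of the CFT3, which the effective theory leaves undetermined. It approaches the soft limit of Ref.~\cite{floppy} as $k/q\to0$.

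The mean square zero-point displacement is proportional to $N^{-1}\int d^2p/|p|$, which converges in the infrared. So at fixed $r$ the crystalline order persists to large finite $N$.

\subsection{Electric operators}

The dimension $\Delta_\mathcal{Q}$ of the lightest operator of charge $\mathcal{Q}$ is the ground state energy on the unit sphere. We set $k=1$ and take $q\to\infty$ at fixed $\mathcal{Q}$. Then $\bar B=q\mathcal{Q}/2$, there are $\mathcal{Q}$ vortices, and $\lambda\gg1$.

The zero-mean Green's function on the sphere, for a source of strength $2\pi$, is $-\ln|x-y|+\ln2-\frac12$, with $|x-y|$ the chordal distance. Inserting it in (\ref{london}), and cutting off each self-energy at $\ell$, we obtain
\beq
\frac{\Delta_\mathcal{Q}}{N}=4\pi c_1\bar B^{3/2}+2\pi\xi\sqrt{\bar B}\left[S_\mathcal{Q}+\left(\ln2-\tfrac12\right)\mathcal{Q}^2+\frac{\mathcal{Q}}{2}\ln\bar B+\alpha\mathcal{Q}+\alpha'\right]+o(\sqrt{q}), \label{Delta}
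\eeq
where
\beq
S_\mathcal{Q}=\min_{x_1\ldots x_\mathcal{Q}}\sum_{i\neq j}\ln\frac{1}{|x_i-x_j|}.
\eeq
The constants $\alpha$ and $\alpha'$ come from the core energy and the curvature. We have not computed them, but they are independent of $\mathcal{Q}$ and $q$.

For $\mathcal{Q}=4$, 6 and 12 the minimizers are the tetrahedron, octahedron and icosahedron \cite{ck}. They break rotational symmetry, and their moments of inertia are of order $N$. Quantizing their orientation gives bands of spinning primaries whose dimensions differ by $O(1/N)$. In a superfluid, by contrast, the first phonon primary lies $\sqrt3$ above the ground state \cite{horw}.

\section{Conclusions}
\label{sec:conc}

We have found a family of CFT3s, built from scalars and one abelian gauge field, which crystallize under a chemical potential alone. No external magnetic field, angular momentum or parity violation is needed. The solid proposed in Ref.~\cite{sachdev} is thereby realized in a controlled expansion, with the explicit properties (\ref{eos}), (\ref{ct}) and (\ref{Delta}).

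The analysis has limits. The CFT3s are multicritical, and we do not know how large $N$ must be. Section~\ref{sec:solid} classifies periodic ground states, but does not exclude aperiodic ones. Section~\ref{sec:lattice} assumes the global minimality of a saddle point for which we proved only local stability. We have not determined the lattice when $r$ is of order unity, and our results do not bear on the Bose metal.

\subsection{Generalizations}

The mechanism also operates when $A_\mu$ is an external field. Consider the O($2N+2$) Wilson-Fisher CFT3, which is (\ref{L}) with $g=1$, $h=0$ and no dynamical gauge field. Apply a uniform magnetic field to the U(1) symmetry with charges $(q,\ldots,q,1)$. By (\ref{s0}), the lowest eigenvalue $B/q+\sigma_0$ of (\ref{quad}) is negative for every $q\ge3$. So at large $N$ the field $\psi$ condenses, and translations are broken. For equal charges, the same CFT3 is uniform and gapped in a magnetic field \cite{boyack}.

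\appendix

\section{Beta functions}
\label{app:beta}

We extract the beta functions from the effective potential. Take constant real backgrounds with $|\psi|^2=NX$, $|z_1|^2=NY$ and $\sigma=m^2$, and let $W=gX+Y$. Integrating out the other $z_\alpha$ gives $N[-m^3/(6\pi)+m^2W+hX^3]$. This is stationary at $m=4\pi W$, where it equals
\beq
V_0=N\left[\frac{16\pi^2}{3}W^3+hX^3\right].
\eeq

At order $N^0$ we need the Gaussian fluctuations about this point. In the Landau gauge the photon does not mix with the scalars or with $\sigma$. The free determinants of $\psi$ and $z_1$ have no logarithmic divergence in three dimensions. What remains is
\beq
V_1=\frac12\int\frac{d^3p}{(2\pi)^3}\left[\ln D_\sigma+2\ln D_A\right],
\eeq
with
\bea
D_\sigma&=&\frac{1}{4\pi p}\arctan\frac{p}{2m}+\frac{2g^2X}{p^2+gm^2+15hX^2}+\frac{2Y}{p^2+m^2},\nn
D_A&=&\frac{p^2+4m^2}{8\pi p}\arctan\frac{p}{2m}-\frac{m}{4\pi}+2r^2X+2Y .
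\eea
The terms which depend only on $m$ and $p$ are the usual $z_\alpha$ bubbles \cite{kaul}. The others come from the radial modes of $\psi$ and $z_1$, and from the Higgs mass.

At large $p$ we have $8pD_\sigma=1+u_1/p+u_3/p^3+\ldots$ and $16D_A/p=1+v_1/p+v_2/p^2+v_3/p^3+\ldots$. Setting $m=4\pi W$ and $Y=W-gX$, the coefficients are
\bea
&&u_1=16g(g-1)X,\quad u_3=256\pi^2\left[\tfrac13W^3-(g^3-g)XW^2\right]-240g^2hX^3,\nn
&&v_1=32(r^2-g)X,\quad v_2=64\pi^2W^2,\quad v_3=-\tfrac{2048}{3}\pi^2W^3 .
\eea
The power divergences of $V_1$ are proportional to $X$, $X^2$ and $m^2$, and are cancelled by tuning the three relevant couplings. The logarithmic divergence is $I\ln\Lambda/(4\pi^2)$, where
\bea
I&=&\tfrac13u_1^3+u_3+2\left(\tfrac13v_1^3-v_1v_2+v_3\right)\nn
&=&-1280\pi^2W^3-256\pi^2(g^3-17g+16r^2)XW^2\nn
&&+\left\{\tfrac{4096}{3}\left[g^3(g-1)^3-16(g-r^2)^3\right]-240g^2h\right\}X^3 .
\eea
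No $X^2W$ term appears, as is required for $I$ to be absorbed by local counterterms.

Let $z_\alpha$ and $\psi$ have dimensions $(1+\eta_z)/2$ and $(1+\eta_\psi)/2$ in this gauge. The Callan-Symanzik equation is
\beq
\frac{I}{4\pi^2}+\left(\beta_g\partial_g+\beta_h\partial_h-\eta_zY\partial_Y-\eta_\psi X\partial_X\right)V_0=0 .
\eeq
Its $W^3$ term gives $\pi^2N\eta_z=\frac43-\frac{64}{3}=-20$, the known value \cite{hlm}. The two contributions come from $D_\sigma$ and $D_A$. The self-energy of $\psi$ is given by the same two one-loop diagrams, with extra factors of $g^2$ and $r^2$, so
\beq
\pi^2N\eta_\psi=\tfrac43g^2-\tfrac{64}{3}r^2 .
\eeq
The $XW^2$ and $X^3$ terms give
\bea
\pi^2N\left[\beta_g+(\eta_z-\eta_\psi)g\right]&=&4(g^3-17g+16r^2),\nn
\pi^2N\left[\beta_h-3\eta_\psi h\right]&=&60g^2h-\tfrac{1024}{3}\left[g^3(g-1)^3-16(g-r^2)^3\right].
\eea
These are (\ref{bg}) and (\ref{bh}).

\section{Instability of periodic states with $\psi=0$}
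\label{app:cond}

We prove the statement quoted in Section~\ref{sec:solid}. There are two cases.

Suppose first that $z_0\neq0$. Write $D=\nabla-iA$, and integrate over a unit cell. From $Hz_0=0$ we have $\int\sigma|z_0|^2=-\int|Dz_0|^2$. Kato's inequality $|\nabla|z_0||\le|Dz_0|$ \cite{simon} then gives
\beq
\int\left(|\nabla|z_0||^2+3\sigma|z_0|^2\right)\le-2\int|Dz_0|^2<0 .
\eeq
The last inequality is strict because $Dz_0=0$ would require $B=0$. So $-\nabla^2+3\sigma$ has negative spectrum.

Now let $z_0=0$, so that (\ref{gap}) reads $n[A,\sigma]=0$ everywhere. Assume that $-\nabla^2+3\sigma\ge0$. Then also $-\nabla^2+\sigma\ge0$. Let $E_0\ge0$ be the bottom of the spectrum of the latter operator, and let $w>0$ be the corresponding periodic eigenfunction. Put $\sigma'=\sigma-E_0$. In the Feynman-Kac representation of $\langle x|e^{-tH}|x\rangle$, the gauge field supplies only a phase, and this phase is not constant when $\bar B\neq0$. Hence
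\beq
n[A,\sigma](x)<n[0,\sigma](x)\le n[0,\sigma'](x) \label{dia}
\eeq
for all $x$. It is enough to show that the right side is non-positive at one point.

Choose a minimum $x_0$ of $w$, and normalize $w(x_0)=1$. Let $\mathcal{G}$ and $\mathcal{G}_0$ be the Green's functions of $-\partial_\mu^2+\sigma'$ and $-\partial_\mu^2$ in three-dimensional spacetime. Then $n[0,\sigma']$ is the diagonal value of the continuous kernel $\mathcal{G}-\mathcal{G}_0$. For any real $\phi$ we have the identity
\beq
\int\left[(\partial_\mu(w\phi))^2+\sigma'w^2\phi^2\right]=\int w^2(\partial_\mu\phi)^2 .
\eeq
Since $w\ge1$, the variational formula for a Green's function gives, for any source $j$,
\bea
\langle j,\mathcal{G}j\rangle&=&\sup_\phi\int\left[2jw\phi-w^2(\partial_\mu\phi)^2\right]\nn
&\le&\sup_\phi\int\left[2jw\phi-(\partial_\mu\phi)^2\right]=\langle wj,\mathcal{G}_0wj\rangle .
\eea
Take $j$ to be a positive bump of unit weight and width $\delta$, centered at $x_0$. On its support $w=1+O(\delta^2)$, while $\langle j,\mathcal{G}_0j\rangle=O(1/\delta)$. Therefore $\langle j,(\mathcal{G}-\mathcal{G}_0)j\rangle\le O(\delta)$. Sending $\delta\to0$ gives $n[0,\sigma'](x_0)\le0$. By (\ref{dia}), $n[A,\sigma](x_0)<0$, which contradicts the gap equation.

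\section{Stability of the condensate}
\label{app:stab}

We set $r=0$ and $\bar B=1$, and show that the second variation of (\ref{E}) about (\ref{nums}) is positive at every wavevector $p$. The phase of $\psi$ decouples, with positive stiffness $X$.

We use the worldline method \cite{schubert}. The trace in (\ref{Ez}) is an integral over closed paths with weight $\exp[-\int_0^td\tau(\dot x^2/4+iA\cdot\dot x+\sigma)]$. In the uniform background this weight is Gaussian, and integrates to $e^{-\sigma t}/(4\pi\sinh t)$ per unit area. Expanding in modes of frequency $\omega\in2\pi\mathbb{Z}/t$ gives
\beq
\langle x_1(\tau)x_1(0)\rangle=\langle x_2(\tau)x_2(0)\rangle=C(\tau)=\frac2t\sum_{\omega\neq0}\frac{e^{i\omega\tau}}{\omega^2+4}\quad,\quad\langle\dot x_2(\tau)x_1(0)\rangle=-2iC(\tau).
\eeq
With $\tau=t(1-v)/2$, we have $C(0)-C(\tau)=\kappa/2$ and $\partial_\tau\kappa=2f$, where
\beq
\kappa=\frac{\cosh t-\cosh tv}{\sinh t}\quad,\quad f=\frac{\sinh tv}{\sinh t}.
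\eeq
A perturbation with $p$ along $x_1$ inserts $(\delta\sigma+i\,\delta A_2\,\dot x_2)e^{ipx_1}$, and has $\delta B=ip\,\delta A_2$. We contract two insertions, and integrate the $\langle\dot x_2\dot x_2\rangle$ term by parts. The second variation is
\beq
\delta^2E_z=\int d\mu\,e^{-p^2\kappa/2}\left[f^2|\delta B|^2-|\delta\sigma+\kappa\,\delta B|^2\right]\quad,\quad d\mu=\frac{\sqrt t\,e^{-\sigma t}}{8\pi^{3/2}\sinh t}\,dt\,dv ,
\eeq
with $t>0$ and $0<v<1$. At large $p$ this reduces to $|\delta B|^2/(16p)-|\delta\sigma|^2/(8p)$, in agreement with Appendix~\ref{app:beta}.

Let $\mu_0$, $\mu_1$ and $\mu_2$ be the integrals of $1$, $\kappa$ and $f^2-\kappa^2$ against $d\mu\,e^{-p^2\kappa/2}$. Adding the $\psi$ terms and maximizing over $\delta\sigma$, we obtain
\beq
\delta^2\mathcal{E}=\mu_2|\delta B|^2+\frac{|3\delta X-\mu_1\delta B|^2}{\mu_0}+\left(\frac{p^2}{2X}-768X\right)|\delta X|^2 . \label{hess}
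\eeq
At $p=0$ the $\mu_i$ are second derivatives of $e(B,\sigma)$. We define
\beq
\gamma=\frac{768X\mu_0(0)}{9}=-\frac{2}{9\pi^2}\zeta(\tfrac12,s)\,\zeta(\tfrac32,s).
\eeq
For any $X\ge0$ we have $s\ge s_0>1/4$. The bounds $-\zeta(\frac12,s)<2\sqrt s$ and $\zeta(\frac32,s)<s^{-3/2}+2s^{-1/2}$ then give $\gamma<8/(3\pi^2)<1$. So $U''=9(1-\gamma)/\mu_0(0)>0$, which is the convexity used in (\ref{U}). At the minimum of $U$, where $\sigma=0.0176$, the homogeneity of $e$ gives
\bea
\mu_0(0)&=&\frac{\zeta(\frac32,s)}{16\sqrt2\,\pi}=0.0661\quad,\quad\mu_1(0)=\tfrac32\xi-\sigma\mu_0(0)=0.0164,\nn
\mu_2(0)&=&\tfrac34c_1+\sigma\mu_1(0)=0.0104\quad,\quad\gamma=0.066 .
\eea

Since $\mu_0(p)\le\mu_0(0)$, the last term of (\ref{hess}) is at least $-\gamma|3\delta X|^2/\mu_0$. The form is thus positive when $\delta B=0$. For $\delta B\neq0$ we minimize over $\delta X$, and apply the Cauchy-Schwarz inequality to $\mu_1^2/\mu_0$. With $\gamma'=\gamma/(1-\gamma)=0.071$, the result is
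\beq
\delta^2\mathcal{E}\ge M(p)|\delta B|^2\quad,\quad M(p)=\int d\mu\,e^{-p^2\kappa/2}\left[f^2-(1+\gamma')\kappa^2\right].
\eeq
Because $0<\kappa<1$, we have $M(0)\ge\mu_2(0)-\gamma'\mu_1(0)>0.009$.

To extend this to all $p$, we show that the integrand of $M$, integrated at fixed $\kappa$, changes sign only once. The definitions imply $f^2=1+\kappa^2-2\kappa\coth t$. Writing $f=(1-\kappa)y$, this becomes
\beq
\coth t-1=\Omega\,(1-y^2)\quad,\quad\Omega=\frac{(1-\kappa)^2}{2\kappa},
\eeq
and $(\kappa,y)$ covers the unit square once. We have $|\partial\kappa/\partial v|=tf$ at fixed $t$, and $dt/\sinh^2t=f\,df/\kappa$ at fixed $\kappa$. Therefore
\beq
d\mu\propto\frac{1-\kappa}{\kappa}\,\varpi(t)\,d\kappa\,dy\quad,\quad\varpi(t)=\frac{e^{-\sigma t}\sinh t}{\sqrt t}.
\eeq
At fixed $y$,
\beq
L\equiv-\frac{\partial\ln\varpi}{\partial\ln\Omega}=\frac{\coth t-\sigma-1/(2t)}{1+\coth t}.
\eeq
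This lies between 0 and 1, because $0<\sigma<1/2$ and $\coth t>\max(1,1/t)$.

Let $\langle y^2\rangle$ be the mean of $y^2$ at fixed $\kappa$. Its logarithmic derivative with respect to $\Omega$ is the difference of two averages of $L$, and so is smaller than 1 in magnitude. Hence
\beq
\left|\frac{d\ln\langle y^2\rangle}{d\kappa}\right|<\left|\frac{d\ln\Omega}{d\kappa}\right|=\frac{1+\kappa}{\kappa(1-\kappa)}<\frac{2}{\kappa(1-\kappa)}=-\frac{d}{d\kappa}\ln\frac{(1-\kappa)^2}{\kappa^2}.
\eeq
It follows that $\langle f^2\rangle/\kappa^2=\langle y^2\rangle(1-\kappa)^2/\kappa^2$ is strictly decreasing. So $\langle f^2\rangle-(1+\gamma')\kappa^2$ is positive below some $\kappa_0$, and negative above it. The factor $e^{-p^2\kappa/2}$ decreases with $\kappa$, and we conclude that
\beq
M(p)\ge e^{-p^2\kappa_0/2}M(0)>0
\eeq
for every $p$.

\end{document}
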